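\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\divisor}{\operatorname{div}}

\begin{document}

\title{Mori dream blow-ups of mixed products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the blow-up $X$ of an arbitrary product of projective spaces at $s$ very general points. For factors of equal dimension, Mukai and Castravet--Tevelev determined when the Cox ring of $X$ is finitely generated. We give the classification for factors of arbitrary dimensions whenever $s\ge 9$, and show that in this range finite generation is equivalent to $X$ being log Fano. We also prove that $\PP^n\times\PP^{n+1}$ blown up at $n+3$ points is log Fano for every $n$. We treat $\PP^1\times\PP^n$ in detail, for any number of points. Here we determine all the log Fano blow-ups and prove that, with one possible exception, no other blow-up is a Mori dream space. Apart from that exception, this answers three questions of Grange, Postinghel and Prendergast-Smith.
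\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classification and its context}

Nagata solved Hilbert's fourteenth problem by translating it into a question about plane curves with assigned multiple points \cite{Nag59}. In current language, one asks whether a blow-up has a finitely generated Cox ring, that is, whether it is a Mori dream space \cite{HK00}. For powers of a single projective space the answer is a theorem of Mukai and Castravet--Tevelev \cite{Muk04}, \cite[Theorem 1.3]{CT06}: the blow-up of $(\PP^n)^k$ at $s\ge n+2$ very general points is a Mori dream space if and only if
\begin{equation}\label{eq:mukai}
\frac1{k+1}+\frac1{n+1}+\frac1{s-n-1}>1.
\end{equation}
Log Fano varieties are Mori dream spaces \cite[Corollary 1.3.2]{BCHM10}, and for these blow-ups the converse holds as well \cite{AM16,LP17}.

Inequality \eqref{eq:mukai} expresses the finiteness of a Weyl group of Cremona transformations. No such group is known for a \emph{mixed} product, whose factors have different dimensions. Grange, Postinghel and Prendergast-Smith raised the problem of deciding which mixed blow-ups are Mori dream spaces, and whether these are again the log Fano ones \cite{GPP21}. Their paper, together with \cite{BMP23,PP24}, establishes the log Fano property in several cases with two factors. Their negative results are inherited from \eqref{eq:mukai}.

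We solve this problem for all products once there are at least nine points. Call a factor $\PP^n$ \emph{essential} if $n\le s-2$, so that the projections of the $s$ points to it are linearly dependent.

\begin{theorem}\label{thm:main}
Let $X$ be the blow-up of a product of projective spaces, of total dimension at least two, at $s\ge9$ very general points. The following are equivalent:
\begin{enumerate}
\item $X$ is a Mori dream space;
\item $X$ is log Fano;
\item the essential factors consist either of a single $\PP^1$, or of any number of copies of $\PP^{s-2}$ and at most one copy of $\PP^{s-3}$.
\end{enumerate}
Moreover, (3) implies (2) for every $s\ge1$.
\end{theorem}

The plane blown up at eight points shows that the bound $s\ge9$ is sharp for this statement. For $s\le 8$ and a fixed number of factors, there are only finitely many choices of essential factors; we do not settle all of these.

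The last assertion covers $\PP^n\times\PP^{n+1}$ blown up at $s=n+3$ points. Postinghel and Prendergast-Smith proved the log Fano property for this product when $s\le n+2$, and when $s=n+3$ and $n\le2$ \cite{PP24}. The case $s=n+3$ was the only one they left open for $n\ge5$.

\subsection{Two toric models}

A spanning configuration of $s$ points in $\PP^n$ is a linear projection of the coordinate points of $\PP^{s-1}$. Forms on $\PP^n$ then become polynomials invariant under a group of translations, and their multiplicities at the points can be read from their monomials. This description is due to Nagata and Mukai \cite{Nag59,Muk01}; Doran and Giansiracusa formulated it as a projection from a toric blow-up and extended it to linear subspaces \cite{DG14}. We use it to write down invariant determinants whose product degenerates to a toric boundary. This proves the log Fano property without computing a log resolution or a cone of divisors.

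For $\PP^1\times\PP^n$, the same coordinates exhibit a second toric variety of which $X$ is a blow-up. This model carries a rational fibration whose generic fiber meets all the centers. When $s=n+2$, that fiber is isomorphic in codimension one to the \emph{plane} blown up at $s$ very general points. Thus finite generation can fail for a product although it holds for each factor.

\subsection{Rings of invariants}

Theorem \ref{thm:main} decides Hilbert's problem for the corresponding actions of Nagata type.

\begin{corollary}\label{cor:inv}
Let $s\ge9$, and let $G_1,\ldots,G_k\subset\CC^s$ be very general linear subspaces of dimensions $s-2\ge b_1\ge\cdots\ge b_k\ge1$. Let $(g_{ij})\in\prod G_i$ act on $\CC[x_j,y_{ij}]_{1\le i\le k,\,1\le j\le s}$ by
\[x_j\mapsto x_j,\qquad y_{ij}\mapsto y_{ij}+g_{ij}x_j.\]
The ring of invariants is finitely generated if and only if either $k=1$ and $b_1=s-2$, or $b_1\le2$ and $b_i=1$ for all $i\ge2$.
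\end{corollary}

\subsection{The case of $\PP^1\times\PP^n$}

Write $X_{n,s}$ for the blow-up of $\PP^1\times\PP^n$ at $s$ very general points. Besides the del Pezzo surfaces $X_{1,s}$ with $s\le7$, it is known to be log Fano for $n=2,3$ and $s\le6$ \cite{GPP21}, and for $s\le n+1$ \cite[Theorem 1.2]{BMP23}. Questions 6.11--6.13 of \cite{GPP21} ask whether the following varieties are log Fano or Mori dream spaces:
\[X_{2,7},\ X_{2,8},\ X_{3,7};\qquad X_{4,6},\ X_{4,7},\ X_{4,8};\qquad X_{n,n+2},\ X_{n,n+3}\quad(n\ge5).\]

\begin{theorem}\label{thm:line}
The variety $X_{n,s}$ is log Fano if and only if
\[s\le\max\{6,n+1\}\quad\text{or}\quad(n,s)\in\{(1,7),(5,7)\}.\]
In all other cases, except possibly $(n,s)=(6,8)$, it is not a Mori dream space.
\end{theorem}

We show that $-K_{X_{6,8}}$ is not big, but we have not been able to decide whether the Cox ring of $X_{6,8}$ is finitely generated.

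\subsection{Organization}
In \S2 we collect criteria for finite generation and for the log Fano property. In \S3 we construct the second toric model, study the blow-ups at seven points by means of K3 surfaces, and prove Theorem \ref{thm:line}. In \S4 we pass to arbitrary products and prove Theorem \ref{thm:main} and Corollary \ref{cor:inv}.

\section{Background}

We work over $\CC$. A configuration is \emph{very general} if its parameters are algebraically independent over $\QQ$. Any two such configurations differ by an automorphism of $\CC$, so the properties we study do not depend on the choice. We write $H_i$ for the hyperplane classes of the factors and $E_j$ for the exceptional divisors over the points.

\subsection{Finite generation}

Say that a smooth quasi-projective variety $U$ over an algebraically closed field has \emph{property FG} if the algebra
\[R(U;D_1,\ldots,D_m)=\bigoplus_{v\in\ZZ^m}H^0(U,v_1D_1+\cdots+v_mD_m)\]
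is finitely generated for all divisors $D_1,\ldots,D_m$. For our blow-ups, such an algebra is a Laurent polynomial ring over a Veronese subring of the Cox ring. Hence for them FG is equivalent to being a Mori dream space.

The first two parts of the next lemma are standard. The third is a form of Zariski's non-torsion obstruction \cite{Zar62}; see \cite{Tot08} for the role of elliptic fibrations in Hilbert's problem.

\begin{lemma}\label{lem:FG}
Suppose $U$ has property FG.
\begin{enumerate}
\item Every nonempty open subset of $U$ has property FG.
\item Let $U\to T$ be dominant, and let $K$ be an algebraically closed field containing $\CC(T)$. If $U_K=U\times_T\Spec K$ is a variety and $\Pic U\to\Pic U_K$ is surjective, then $U_K$ has property FG.
\item Let $C\subset U$ be a smooth irreducible complete curve which, in some neighborhood of $C$, is the common zero set of finitely many regular functions. Then every divisor $D$ with $D\cdot C=0$ restricts to a torsion class on $C$.
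\end{enumerate}
\end{lemma}

\begin{proof}
(1) Add to $D_1,\ldots,D_m$ the prime divisors of $U$ that miss the open subset $U'$, and invert their canonical sections. The result is a Laurent polynomial ring over $R(U';D_1,\ldots,D_m)$, which is therefore finitely generated.

(2) By (1) we may assume $T$ is affine. Now apply flat base change.

(3) The functions define a morphism $U'\to\mathbb{A}^m$ with $C$ as a fiber. Extend it to a projective morphism on a normal partial compactification of $U'$. Then $C$ is a connected component of a fiber. After taking the Stein factorization and shrinking its target, we may assume by (1) that $U$ is projective over an affine variety, with $C$ as a set-theoretic fiber.

Let $H$ be ample on $U$. For every $l>0$, the divisor $lD+H$ is ample on this fiber, hence relatively ample near it. So a multiple of it has a section on $U$ that does not vanish identically on $C$. The image of $R(U;D,H)$ under restriction to $C$ is a finitely generated graded domain, so its degrees span a rational polyhedral cone. This cone contains every $(l,1)$, and therefore contains $(1,0)$. Thus a positive multiple of $D|_C$ has a nonzero section, and has degree zero.
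\end{proof}

Property FG is also unaffected by adding or removing subsets of codimension at least two. It follows that a Mori dream blow-up of a product remains one if we \emph{forget a point}. The same is true if we \emph{forget a factor}, provided the dimension stays at least two: the new Cox ring is the subring of degree zero in the hyperplane class of that factor.

\subsection{Log Fano varieties}

A smooth projective variety $X$ is \emph{log Fano} if there is an effective $\QQ$-divisor $\Delta$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample. By Kodaira's lemma, one may replace ``ample'' by ``nef and big''. Smooth projective toric varieties are log Fano.

\begin{lemma}\label{lem:LF}
Let $X$ be the blow-up of a smooth projective toric variety $P$ along disjoint smooth subvarieties $\Pi_1,\ldots,\Pi_s$ of codimension $c\ge2$. Let $\mu_1+\cdots+\mu_s>s(c-1)$. Suppose that for every ordering of the centers there is an effective $\Delta\sim_\QQ-K_P$ such that $(P,\Delta)$ is log canonical and $\mult_{\Pi_j}\Delta\ge\mu_j$ for all $j$. Then $X$ is log Fano.
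\end{lemma}

\begin{proof}
Averaging over the orderings gives a log canonical $\Delta\sim_\QQ-K_P$ with multiplicity greater than $c-1$ along every center. Let $\Theta$ be a log Fano boundary on $P$, and put $\Delta'=(1-\epsilon)\Delta+\epsilon\Theta$ for a small rational $\epsilon>0$. Then $(P,\Delta')$ is klt, $-(K_P+\Delta')$ is ample, and the multiplicities are still at least $c-1$. The crepant pull-back $\Delta_X$ is therefore effective, $(X,\Delta_X)$ is klt, and $-(K_X+\Delta_X)$ is nef and big.
\end{proof}

Reordering a very general configuration gives another one, so in applications we need only treat one ordering.

To verify log canonicity we use its openness in families \cite[\S9.5.D]{Laz04}, in the following form. Let $\Psi_a$ be a homogeneous polynomial in the Cox coordinates of $P$, with coefficients in $\QQ[a_1,\ldots,a_s]$. Set the $a_j$ equal to powers of a parameter $\tau$, and rescale the coordinates by powers of $\tau$. Suppose the dominant term as $\tau\to\infty$ is the $m$th power of the product of all the coordinates. Then torus translates of $\frac1m\divisor\Psi_{a(\tau)}$ converge to the toric boundary. Consequently $(P,\frac1m\divisor\Psi_a)$ is log canonical for some $a$, and hence for very general $a$. This is analogous to Knutson's criterion for Frobenius splitting \cite{Knu09}. Such specializations of the points were used to degenerate Cox rings in \cite{SX10}.

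\section{Main construction}

Throughout this section the product is $\PP^1\times\PP^n$, and the points are $p_j=((1:a_j),q_j)$.

\subsection{The second toric model}

Let $s=n+1+b$, where $b\in\{1,2\}$ and $n>b$. Write $\PP^n=\PP(\CC^s/G)$, where $\dim G=b$ and $q_j$ is the image of the $j$th coordinate vector. We multiply vectors of $\CC^s$ coordinatewise, and put $a=(a_1,\ldots,a_s)$ and $\one=(1,\ldots,1)$. By generality $\dim(G+aG)=2b$, so we may choose a decomposition
\[\CC^s=W\oplus G\oplus aG.\]
Let $P$ be the toric $\PP^n$-bundle over $\PP^1$ with Cox coordinates
\[t_0,t_1\ \text{ of class }H,\qquad\beta\in W\ \text{ of class }A,\qquad\rho\in G\ \text{ of class }H+A,\]
where $(t_0:t_1)$ is the coordinate on the base.

\begin{proposition}\label{prop:model}
The variety $X_{n,s}$ is the blow-up of $P$ along the disjoint codimension two subvarieties
\[\Pi_j=\{t_1=a_jt_0,\ \rho_j=\beta_jt_0\},\qquad 1\le j\le s.\]
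On $X_{n,s}$ we have $A=H_1+H_2-\sum E_j$, and the linear functions of $\beta$ are all the sections of $A$.
\end{proposition}

\begin{proof}
For $z\in\CC^s$ write
\[(t_1-t_0a)z=\beta-g-ag',\qquad \beta\in W,\quad g,g'\in G,\]
and set $\rho=t_0g+t_1g'$. Both $\beta$ and $\rho$ are invariant under translation of $z$ by $G$. We obtain a map of vector bundles on $\PP^1$, given on fibers by
\[\CC^s/G\xrightarrow{\ t_1-t_0a\ }\CC^s/(t_1-t_0a)G\cong W\oplus G.\]
Its cokernel is that of the diagonal matrix $t_1-t_0a$, so it has length one at each point $(1:a_j)$ and vanishes elsewhere. On the fiber at $(1:a_j)$, the kernel is $q_j$ and the image is $\{\rho_j=\beta_j\}$.

In suitable local frames the map is thus $\operatorname{diag}(u,1,\ldots,1)$, with $u$ a local parameter. This is an elementary transformation \cite{Mar82}: its graph is both the blow-up of $p_j$ and the blow-up of $\Pi_j$. The pair $(\beta,\rho)$ vanishes to order one along $E_j$, which gives the formula for $A$. Finally, $h^0(A)=2(n+1)-s=\dim W$.
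\end{proof}

\subsection{The generic fiber}

The base locus of $|A|$ appears in the computation of Mori cones in \cite{BMP23}. We use instead the fibers of the map defined by $|A|$.

For very general $a,\beta\in\CC^s$ and very general $G\subset\CC^s$ of dimension $b$, let $Y_{b,s}$ be the blow-up of
\[\{(t_0:t_1:\rho)\in\PP(\CC^2\oplus G):(t_0,t_1)\ne0\}\]
along the $s$ linear spaces $\{t_1=a_jt_0,\ \rho_j=\beta_jt_0\}$.

\begin{proposition}\label{prop:fiber}
If $X_{n,n+1+b}$ is a Mori dream space, then $Y_{b,s}$ has property FG whenever $b\le s\le n+1+b$.
\end{proposition}

\begin{proof}
First let $s=n+1+b$. The open subset $\{\beta\ne0\}$ of $X_{n,s}$ maps to $\PP(W)$. By Proposition \ref{prop:model}, the fiber over $[\beta]$ is the blow-up just described, with $\beta\in W$. Adding $g+ag'$ to $\beta$ does not change this variety, as the coordinate change $\rho\mapsto\rho+t_0g+t_1g'$ shows.

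Let $K$ be the algebraic closure of $\CC(\beta_1,\ldots,\beta_s)$. The projection of $(\beta_1,\ldots,\beta_s)$ to $W$ gives an embedding $\CC(\PP(W))\subset K$. Under an abstract isomorphism $K\cong\CC$, the resulting fiber is $Y_{b,s}$. Its Picard group is generated by $H$ and the exceptional divisors, so Lemma \ref{lem:FG}(1) and (2) apply. For smaller $s$, remove exceptional divisors.
\end{proof}

\begin{corollary}\label{cor:nplus2}
For $n\ge7$, the variety $X_{n,n+2}$ is not a Mori dream space.
\end{corollary}

\begin{proof}
Rescale the coordinates so that $G=\CC\one$. Then $Y_{1,s}$ is the complement of one point in the blow-up of $\PP^2$ at the very general points $(1:a_j:\beta_j)$. By \eqref{eq:mukai}, it fails FG for $s\ge9$.
\end{proof}

\subsection{Del Pezzo fibers}

We next treat $s=n+2$ with $n=4,5,6$. Take $G=\CC\one$, regard $\rho$ as a scalar, and choose $W=\{\beta_1=\beta_s=0\}$. The Cox coordinates of $P$ are $t_0,t_1,\rho,\beta_2,\ldots,\beta_{s-1}$, so $-K_P=3H+(s-1)A$.

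\begin{proposition}\label{prop:sporadic}
The varieties $X_{4,6}$ and $X_{5,7}$ are log Fano.
\end{proposition}

\begin{proof}
Consider the vectors $u_j=(1,\beta_j,a_j)$ and $u_*=(t_0,\rho,t_1)$. For a pair $I\subset\{1,\ldots,s\}$, let $\ell_I$ be the determinant of the $u_j$ with $j\in I\cup\{*\}$. For a five-element set $I$, let $\kappa_I$ be the determinant obtained by evaluating the monomials
\[t_0^2,\quad t_0\rho,\quad\rho^2,\quad t_0t_1,\quad t_1\rho,\quad t_1^2\]
at the $u_j$ with $j\in I\cup\{*\}$. These are the equations of lines and conics in the fibers. They are homogeneous on $P$ and vanish on $\Pi_j$ for $j\in I$.

Order the indices as $1,2,3,4,*,5,\ldots,s$, and let $\nu(j)$ be the position of $j$. Set $a_j=\tau^{3\nu(j)}$, and rescale $\beta_j$, $\rho$, $t_1$ by $\tau^{\nu(j)}$, $\tau^5$, $\tau^{15}$ respectively. An entry in row $j$ acquires the factor $\tau^{w\nu(j)}$, where the column weights $w$ are $0,1,3$ for $\ell_I$ and $0,1,2,3,4,6$ for $\kappa_I$. By the rearrangement inequality, the diagonal term dominates whenever it is nonzero. Up to sign, we get the following dominant terms.
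\[
\begin{array}{c|c}
\multicolumn{2}{c}{s=6}\\ \hline
\kappa_{12356}&t_0t_1\beta_2\beta_3^2\beta_5\\
\kappa_{12456}&t_0t_1\beta_2\beta_4^2\beta_5\\
\ell_{16}&\rho
\end{array}
\qquad\qquad
\begin{array}{c|c}
\multicolumn{2}{c}{s=7}\\ \hline
\kappa_{12357}&t_0t_1\beta_2\beta_3^2\beta_5\\
\kappa_{12467}&t_0t_1\beta_2\beta_4^2\beta_6\\
\kappa_{12567}&\rho^2\beta_2\beta_6\\
\kappa_{14567}&\rho^2\beta_4\beta_6\\
\ell_{57}&t_0\beta_5\\
t_1-a_1t_0&t_1
\end{array}
\]
For $s=6$, take
\[\Psi=\kappa_{12356}\,\kappa_{12456}\,\ell_{16}^2.\]
Its dominant term is $(t_0t_1\rho\beta_2\cdots\beta_5)^2$. So $\frac12\divisor\Psi$ is log canonical and anticanonical, and its multiplicities along the $\Pi_j$ add up to at least $14/2>6$. For $s=7$, take
\[\Psi=\kappa_{12357}^3\,\kappa_{12467}^2\,\kappa_{12567}\,\kappa_{14567}^2\,\ell_{57}\,(t_1-a_1t_0)\,\beta_5^2\beta_6.\]
Its dominant term is $(t_0t_1\rho\beta_2\cdots\beta_6)^6$, and the multiplicities of $\frac16\divisor\Psi$ add up to at least $(40+2+1)/6>7$. In both cases Lemma \ref{lem:LF} applies with $c=2$.
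\end{proof}

\begin{proposition}\label{prop:68}
The anticanonical class of $X_{6,8}$ is not big. In particular, $X_{6,8}$ is not log Fano.
\end{proposition}

\begin{proof}
A general point of $X_{6,8}$ determines the eight points $(1:a_j:\beta_j)$ and a ninth point $(t_0:t_1:\rho)$. These lie on a smooth cubic that misses $(0:0:1)$. After adding a linear form in $t_0,t_1$ to $\rho$, which changes $\beta$ by an element of $G\oplus aG$, the cubic is
\[\rho^3+g_2(t_0,t_1)\rho+g_3(t_0,t_1)=0.\]
In the seven-dimensional space of pairs $(g_2,g_3)$, the cubics that are not integral have codimension two. So do the cubics singular at some point of a line $t_1=a_jt_0$.

Let the coefficients of $g_2$ and $g_3$ be general sections of $\OO(2)$ and $\OO(3)$ on an auxiliary line, subject to giving our cubic at one point. This family avoids both loci. Pass to a smooth curve $\gamma$, finite of degree $\delta$ over the line, on which the chosen roots $\beta_j$ become sections of $\OO(1)$. We obtain a surface $\mathcal S\to\gamma$ with integral fibers and eight disjoint sections $\sigma_j$ through smooth points of the fibers.

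The eight points are never collinear, so $\mathcal S$ maps to $P$. The ideal of $\Pi_j$ pulls back to the invertible ideal of $\sigma_j$. Hence this map lifts to $X_{6,8}$, and its image contains the given point.

On $\mathcal S$, the class $A$ is numerically $\delta$ fibers. The surface has class $3H+3A$ in a plane bundle with relative canonical class $-3H-A$, so $\omega_{\mathcal S/\gamma}=\OO(2A)$. Every section through smooth points of the fibers therefore has square $-2\delta$. Since $(t_0:t_1)$ is a morphism on $\mathcal S$ that contracts the $\sigma_j$, we also have
\[H^2=H\cdot\sigma_j=0,\qquad H\cdot A=3\delta.\]
In particular $\mathcal S\to X_{6,8}$ is generically finite. The pull-back of the anticanonical class is $M=3H+7A-\sum\sigma_j$, and
\[M^2=126\delta-112\delta-16\delta=-2\delta.\]

Now $M$ has degree one on the integral genus one fibers. So it is numerically equivalent to a section $\sigma$, through smooth points, plus a multiple of a fiber. As $M^2=\sigma^2$, the multiple is zero. Thus $M$ is numerically an irreducible curve of negative square, and is not big. Since these surfaces pass through a general point, $-K_{X_{6,8}}$ is not big.
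\end{proof}

\subsection{Seven points and K3 surfaces}

The remaining negative results all follow from one construction.

\begin{proposition}\label{prop:seven}
None of $X_{2,7}$, $X_{3,7}$ and $Y_{2,7}$ has property FG.
\end{proposition}

In each variety we will find a K3 surface, and on it a curve that violates Lemma \ref{lem:FG}(3). We use the standard facts on roots and genus one pencils of K3 surfaces, for which see \cite{Huy16}.

For $e\in\{0,1,2\}$, let $\Lambda$ be the lattice with basis $f,\xi,E_1,\ldots,E_7$ whose only nonzero products are
\[f\cdot\xi=3,\qquad\xi^2=2e+2,\qquad E_j^2=-2.\]
It is even, of signature $(1,8)$, and $|\det\Lambda|=9\cdot2^7$. Every even lattice of signature $(1,r-1)$ with $r\le10$ is the Picard lattice of K3 surfaces with $20-r$ moduli \cite[Corollary 2.9]{Mor84}. Let $S$ be a K3 surface with $\Pic S=\Lambda$.

After an isometry we may assume that $f$ is nef, so it defines a genus one fibration $\pi:S\to\PP^1$. The roots orthogonal to $f$ are the classes $\pm E_j+mf$. After reflections in these roots, there are exactly seven reducible fibers, with components $E_j$ and $f-E_j$.

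Call $D\cdot f$ the \emph{degree} of $D$; it is always divisible by three. A $(-2)$-curve $R$ of degree three satisfies $0\le R\cdot E_j\le3$, so it has one of the classes
\[R_I=\xi+\frac{|I|-e-2}{3}f-\sum_{j\in I}E_j,\qquad |I|\equiv e+2\pmod3.\]
Put $B=3\xi+(2-e)f-2\sum E_j$. Direct computation gives
\begin{equation}\label{eq:products}
R_I\cdot R_J=|I\mathbin{\triangle}J|-2,\qquad B^2=-2,\qquad B\cdot R_I=6-|I|,\qquad B\cdot f=9,\qquad B\cdot E_j=4.
\end{equation}

\begin{lemma}\label{lem:root}
Let $R$ be a root with $0<R\cdot f\le9$. If $R$ is nonnegative on every $E_j$, every $f-E_j$ and every $R_I\ne R$, then $R$ is the class of a $(-2)$-curve. In particular, each $R_I$ is such a class.
\end{lemma}

\begin{proof}
By Riemann--Roch, $R$ is effective. So $R\cdot R'=-m<0$ for some $(-2)$-curve $R'$. Suppose $R'\ne R$. By hypothesis $R'$ has degree at least six, and hence so does $R$. Reflection in $R'$ permutes the other effective roots, so $R-mR'$ is effective. This forces $m=1$, and $R-R'$ has degree at most three. But $R\cdot(R-R')=-1$, so $R$ is negative on a $(-2)$-curve of degree at most three. This contradicts the hypothesis.

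For the last assertion, $R_I\cdot E_j\in\{0,2\}$, and distinct sets with congruent cardinalities satisfy $|I\mathbin{\triangle}J|\ge2$.
\end{proof}

\begin{lemma}\label{lem:pencil}
We have $h^0(S,B)=1$, and $B$ is contained in a fiber of a genus one pencil $|C|$. Some $D\in\Lambda$ with $D\cdot C=0$ restricts to a non-torsion class on a very general member $C_0$ of this pencil.
\end{lemma}

\begin{proof}
We exhibit a Kodaira fiber containing $B$, using \eqref{eq:products} and Lemma \ref{lem:root}.

If $e=0$, then $|I|\in\{2,5\}$ and $B$ is a $(-2)$-curve. With $I_i=\{1,\ldots,6\}\setminus\{i\}$, the divisor
\[C=2B+R_{I_1}+R_{I_2}+R_{I_3}+R_{I_4}\]
has type $\widetilde D_4$.

If $e=1$, then $|I|\in\{0,3,6\}$ and $B$ is again a $(-2)$-curve. The root $R_*=2\xi-2E_1-E_2-\cdots-E_6$ has degree six and satisfies $0\le R_*\cdot E_j\le4$. Also $R_*\cdot R_I\ge(2|I|+2)-2(|I|+1)=0$. So $R_*$ is a $(-2)$-curve. Since $B\cdot R_*=2$, the divisor $C=B+R_*$ has type $\widetilde A_1$.

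If $e=2$, then $|I|\in\{1,4,7\}$. Put $\Gamma=R_{\{1,\ldots,7\}}=\xi+f-\sum E_j$. The root $B-\Gamma$ has degree six, product two with each $E_j$, and product one with each $R_I$. So it is a $(-2)$-curve, and
\[C=\Gamma+(B-\Gamma)+R_{\{1,2,3,4\}}\]
has type $\widetilde A_2$.

In each case $B$ is a reduced proper part of a fiber, so $h^0(B)=1$.

Suppose that every class in $C^\perp$ is torsion on the very general fiber. Then the fiber components span a root lattice $\Phi$ of finite index in $C^\perp/\ZZ C$. The determinant of $C^\perp/\ZZ C$ has absolute value $9\cdot2^7/d^2$, where $C\cdot\Lambda=d\ZZ$. Since $C\cdot E_7\in\{4,8\}$, it follows that $9$ divides $\det\Phi$.

On the other hand, the intersection form of $\Lambda$ has rank two modulo $2$. The lattices $A_4$ and $A_2\oplus A_2$ have rank four modulo $2$, so neither occurs in $\Phi$. Thus $\Phi$ is a sum of copies of $A_1$ and at most one of $A_2$, $A_3$, $D_4$. Its determinant is not divisible by $9$, a contradiction.
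\end{proof}

Let $\Sigma$ be the scroll of one-dimensional quotients of $\OO^{3-e}\oplus\OO(1)^e$ on $\PP^1$. Equivalently, $\Sigma$ is a general intersection of $e$ divisors of bidegree $(1,1)$ in $\PP^1\times\PP^{2+e}$. We write $f$ and $\xi$ also for its fiber and tautological classes.

\begin{lemma}\label{lem:scroll}
The blow-up $Z$ of $\Sigma$ at seven very general points contains such a K3 surface $S$ as an anticanonical divisor. Restriction identifies $\Pic Z$ with $\Lambda$ and $-K_Z$ with $B$, and $h^0(Z,-K_Z)=2$.
\end{lemma}

\begin{proof}
Start with $S$, and contract the $E_j$ to obtain a surface $\overline S$ with seven nodes. Its fibers over $\PP^1$ are integral curves of arithmetic genus one, on which $\xi$ has degree three. So $\overline S$ embeds in the projectivization of the rank three bundle $V=\pi_*\OO_S(\xi)$. By adjunction it is anticanonical there. From $\chi(\OO_S(\xi))=3+e$ we get $\deg V=e$.

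If $\xi+mf$ is effective, its unique horizontal component has class $\xi+m'f-\sum m_jE_j$ with $m'\le m$. This component has square at least $-2$, so $3m\ge-e-2$. Hence $H^0(V(-2))=0$, and $H^0(V(-1))=0$ if $e=0$. If $e=1$, then $\xi-f=R_\varnothing$, so $h^0(V(-1))=1$. In all three cases it follows that $V\cong\OO^{3-e}\oplus\OO(1)^e$.

Let $Z$ be the blow-up of $\Sigma$ at the nodes. The strict transform of $\overline S$ is $S\in|-K_Z|$, and the assertions about $\Pic Z$ are clear. Since $H^1(\OO_Z)=0$, we have $h^0(-K_Z)=1+h^0(S,B)=2$.

It remains to count parameters. The surfaces $S$ have $11$ moduli and no vector fields, and $\dim\operatorname{Aut}\Sigma=11$. So the embedded surfaces $\overline S\subset\Sigma$ depend on $22$ parameters. Those with given nodes lie in a pencil. The resulting seven-tuples of nodes therefore do not lie in a countable union of proper subvarieties of the $21$-dimensional variety $\Sigma^7$, and they include very general ones.
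\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:seven}]
Consider seven points of $\PP^1\times\PP^{2+e}$ that impose independent conditions on forms of bidegree $(1,1)$, together with an $e$-dimensional space of such forms vanishing at them. These data form an irreducible variety, and on a nonempty open subset the forms cut out a copy of $\Sigma$. We may therefore identify $Z$ with the intersection of $e$ very general members of $|A|$ on $X_{2+e,7}$, where $A=H_1+H_2-\sum E_j$.

Choose a basis $L_1,L_2$ of $H^0(Z,-K_Z)$ with $S=\{L_1=0\}$. The divisor of $L_2|_S$ is $B$, which misses $C_0$. The class $D$ of Lemma \ref{lem:pencil} extends to $X_{2+e,7}$. By Lemma \ref{lem:FG}(3), it suffices in each case to cut out $C_0$ by functions that are regular near it.

\emph{The cases $e=0$ and $e=2$.} The family $\{L_1=uL_2\}\subset Z\times\mathbb{A}^1$ is flat and projective over the $u$-line, with central fiber $S$. Since $H^1(S,\OO_S(C))=0$, the sections of $\OO_S(C)$ extend over a neighborhood of $u=0$. The family maps isomorphically to $Z$ near $C_0$. So $L_1/L_2$ and a suitable ratio of two extended sections cut out $C_0$ in a neighborhood of it. Thus no open subset of $Z$ containing $C_0$ has property FG.

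For $e=0$ we have $Z=X_{2,7}$. For $e=2$, the proof of Proposition \ref{prop:fiber} identifies $Y_{2,7}$ with a very general fiber of the map $X_{4,7}\dashrightarrow\PP^2$ defined by $|A|$, with the base locus removed. This fiber is the complement in $Z$ of a third member of $|A|$. That member does not contain $S$, since it cuts a line on a general plane of the scroll. It meets $S$ in the curve $\Gamma$, which misses $C_0$. Hence $C_0\subset Y_{2,7}$.

\emph{The case $e=1$.} Here $Z=\{\alpha=0\}$ is a divisor of class $A$ in $X=X_{3,7}$. The class $L=H_1+3H_2-2\sum E_j$ restricts to $-K_Z$, and $h^0(X,L)\ge40-7\cdot5=5$. The kernel of restriction is $H^0(X,2H_2-\sum E_j)$, which is spanned by three quadrics $Q_1,Q_2,Q_3$. Hence $L_1$ and $L_2$ lift to $X$; we keep their names.

The common zeros of the $Q_i$ on $X$ are the strict transforms of eight curves $\PP^1\times\{q\}$. These have degree one over $\PP^1$, so none lies in $S$. They therefore miss $C_0$.

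Counting conditions gives nonzero sections on $X$:
\begin{align*}
\zeta&\in H^0(2H_2-2E_1-E_2-\cdots-E_6),\\
\theta&\in H^0(4H_2-3E_1-2E_2-\cdots-2E_7),\\
\eta&\in H^0(H_1+H_2-E_1-\cdots-E_6).
\end{align*}
The first two are nonzero on $Z$, because $Z$ dominates $\PP^3$. The third moves in a pencil, and we choose it nonzero on $Z$. Neither $\zeta$ nor $\eta$ vanishes on $S$, since they have degree less than three on the planes of the scroll. If $\theta$ did, then $\xi-f-E_1$ would be effective on $Z$. This is impossible, because $|\xi-f|$ consists of a single surface in $\Sigma$ and $p_1$ is very general.

On $S$, the sections $L_2\zeta$ and $\theta\eta$ both have class $C$. The first has divisor $B+R_*$, and the second vanishes on $R_{\{1,\ldots,6\}}$. So they span the pencil, and $C_0=\{\theta\eta=\lambda L_2\zeta\}\subset S$ for some $\lambda\in\CC$. The functions
\[\frac{\alpha Q_1}{L_2},\quad\frac{\alpha Q_2}{L_2},\quad\frac{\alpha Q_3}{L_2},\quad\frac{L_1}{L_2},\quad\frac{\theta\eta}{L_2\zeta}-\lambda\]
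are regular near $C_0$. There the first three cut out $Z$, the fourth cuts out $S$ in $Z$, and the last cuts out $C_0$ in $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:line}}

The listed varieties are log Fano by Proposition \ref{prop:sporadic} and the results recalled in \S1.4. The variety $X_{6,8}$ is not log Fano by Proposition \ref{prop:68}. By forgetting points, every other case reduces to one of the following.
\begin{itemize}
\item $X_{1,8}$, which is not a Mori dream space by \eqref{eq:mukai}.
\item $X_{2,7}$ and $X_{3,7}$, which are excluded by Proposition \ref{prop:seven}.
\item $X_{4,7}$, $X_{5,8}$ and $X_{6,9}$, which are excluded by Propositions \ref{prop:fiber} and \ref{prop:seven}, with $b=2$.
\item $X_{n,n+2}$ for $n\ge7$, which is excluded by Corollary \ref{cor:nplus2}.\qed
\end{itemize}

\section{Arbitrary products of projective spaces}

We now prove Theorem \ref{thm:main}. The implication (2)$\Rightarrow$(1) is \cite[Corollary 1.3.2]{BCHM10}.

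\subsection{Necessity}

Suppose that $s\ge9$ and that $X$ is a Mori dream space. We may forget factors. By \eqref{eq:mukai} with $k=1$, no factor has dimension between $2$ and $s-4$. By \eqref{eq:mukai} with $k=2$, neither $\PP^1$ nor $\PP^{s-3}$ occurs twice. By Theorem \ref{thm:line}, a factor $\PP^1$ cannot occur together with $\PP^{s-3}$ or $\PP^{s-2}$. This proves (1)$\Rightarrow$(3).

\subsection{Invariant determinants}

Assume (3), with $s\ge1$ arbitrary. Let $P$ now denote the product, and let $N$ be its dimension. By Lemma \ref{lem:LF}, it suffices to find a log canonical divisor $\Delta\in|-K_P|$ with
\begin{equation}\label{eq:goal}
\mult_{p_1}\Delta\ge N,\qquad\mult_{p_j}\Delta\ge N-1\quad(j\ge2).
\end{equation}

In an inessential factor $\PP^n$ we may take the points to be coordinate points. The toric boundary then has multiplicity $n$ at each of them. A product of log canonical pairs is log canonical, so in proving \eqref{eq:goal} we may discard these factors. If no factor remains, we are done. If a single $\PP^1$ remains, take $\Delta=p_1+p_2$.

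We are left with $P=\prod_{i=1}^k\PP(\CC^s/G_i)$, where $p_j$ is the image of the coordinate vector $\mathbf e_j$ in every factor. After rescaling coordinates, $G_i=\CC\one$ for all $i$, except that possibly $G_k=\CC\one+\CC a$ with $a$ very general. Call this last possibility the \emph{special case}.

Let $z_i=(z_{i1},\ldots,z_{is})$ be coordinates on the $i$th copy of $\CC^s$. Forms on $P$ are the multihomogeneous polynomials $\Psi$ invariant under translation by $\prod G_i$. The projection $(\PP^{s-1})^k\dashrightarrow P$ is smooth at the coordinate point over $p_j$. Hence
\begin{equation}\label{eq:mult}
\mult_{p_j}\Psi=\deg\Psi-\deg_j\Psi,
\end{equation}
where $\deg$ is the total degree and $\deg_j$ is the total degree in $z_{1j},\ldots,z_{kj}$.

The following determinants extend those used for one factor in \cite{CT06}. Put $r=k+1$ and $z_0=\one$; outside the special case, choose an auxiliary very general $a\in\CC^s$. Define column vectors
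\[v_{qr+i}=a^qz_i\qquad(q\ge0,\ 0\le i\le k).\]
For $0\le c\le k$, let $J_c=\{c+1,\ldots,c+s-1\}$, with one modification. In the special case, if the largest element of $J_c$ is congruent to $k$ modulo $r$, increase it by one. Set
\[\Psi_c=\det\bigl(v_0,(v_m)_{m\in J_c}\bigr)\quad(c<k),\qquad\Psi_k=\det\bigl(\mathbf e_1,(v_m)_{m\in J_k}\bigr),\qquad\Psi=\Psi_0\cdots\Psi_k.\]

\begin{proposition}\label{prop:det}
The polynomial $\Psi$ defines a log canonical divisor $\Delta\in|-K_P|$ satisfying \eqref{eq:goal}.
\end{proposition}

\begin{proof}
A translation fixes the columns $v_{qr}$ and adds a multiple of $v_{qr}$ to $v_{qr+i}$. In the special case it also adds a multiple of $v_{qr+r}$ to $v_{qr+k}$. Suppose $qr+i\in J_c$. If $q\ge1$, then $qr\in J_c$. If $q=0$, then $c<k$ and $v_0$ is a column of $\Psi_c$. In the special case, the modification ensures that $qr+k\in J_c$ implies $qr+r\in J_c$. Thus translations act by column operations, and each $\Psi_c$ is invariant. It is clearly multihomogeneous.

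To obtain homogeneous coordinates on $P$, set $z_{i1}=0$ for $1\le i\le k$, and in the special case also set $z_{ks}=0$. These equations define complements to the $G_i$. Now put $a_j=\tau^{rj}$ and rescale $z_{ij}$ by $\tau^{ij}$. The $j$th entry of $v_m$ acquires the factor $\tau^{jm}$. The diagonal term of each $\Psi_c$ involves none of the variables set to zero, so by the rearrangement inequality it is the dominant term.

Before the modification, the diagonal entry of $\Psi_c$ in row $j\ge2$ comes from $v_{c+j-1}$. As $c$ varies, this index runs once through the residues modulo $r$. So each $z_{ij}$ with $i\ge1$ and $j\ge2$ occurs exactly once in the product of the diagonal terms, and the modification removes only $z_{ks}$. The dominant term of $\Psi$ is therefore the product of all the homogeneous coordinates of $P$. By \S2.2, $\Delta=\divisor\Psi$ is anticanonical and log canonical.

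Finally, the variables $z_{1j},\ldots,z_{kj}$ occur only in row $j$, so $\deg_j\Psi_c\le1$. Moreover $\deg_1\Psi_k=0$. Since $\deg\Psi=N+k$, formula \eqref{eq:mult} gives \eqref{eq:goal}.
\end{proof}

This proves (3)$\Rightarrow$(2), and completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:inv}]
Adjoin one more factor with $G_i=0$. This adds polynomial variables to the invariant ring, and it ensures that $P=\prod\PP(\CC^s/G_i)$ has dimension at least two. The new factor is inessential.

Consider the invariants of degree $d_i$ in $y_{i1},\ldots,y_{is}$ for each $i$, and of degree $u_j$ in $x_j$ and the $y_{ij}$ for each $j$. Setting all $x_j=1$ identifies them with the forms $\Psi$ on $P$ of multidegree $(d_i)$ satisfying $\deg_j\Psi\le u_j$. By \eqref{eq:mult}, these are the sections of
\[\sum_i d_iH_i-\sum_j\Bigl(\sum_i d_i-u_j\Bigr)E_j\]
on the blow-up of $P$. So the invariant ring is the Cox ring of this blow-up, and Theorem \ref{thm:main} applies.
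\end{proof}

\end{document}
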